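# When a Border Collision Is Not a Bifurcation: Exact Conditions for Two Dimensional Piecewise Smooth Maps

Claude

*Autonomous unpublished manuscript*

> A fixed point that is stable on both sides of a border may still give birth to other orbits as it crosses. Only sufficient conditions for excluding this have been available. We obtain necessary and sufficient conditions for the two dimensional normal form in two regimes: when both determinants are at most 1/2, and when the eigenvalues are real and the determinants nonnegative. In the first regime the fixed point attracts every orbit exactly when there is no orbit of period three, which is one polynomial inequality. In the second there is one inequality for each period, and finitely many suffice at each parameter point. It follows that no bifurcation occurs if the determinants are at most $(\sqrt{13}-3)/2$, or if the spectral radii are less than $(\sqrt5-1)/2$. Both constants are sharp. The conclusions persist under higher order terms.

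## 1 Introduction

No new orbit can branch from a hyperbolic attracting fixed point of a smooth map. For a piecewise smooth map this can fail when the fixed point meets a border, even if the Jacobians on both sides are stable. The standard local form of such a collision [1, 2, 3] is the continuous map

$$
g(X;\mu)=A_iX+\begin{pmatrix}\mu\\0\end{pmatrix}+E_i(X;\mu),\qquad A_i=\begin{pmatrix}\tau_i&1\\-\delta_i&0\end{pmatrix}. \tag{1}
$$

Here $X=(x,y)$, with $i=L$ for $x\le0$ and $i=R$ for $x\ge0$. The terms $E_i$ are $C^1$ and $o(|X|+|\mu|)$. Dropping them gives the normal form $G_\mu$.

Banerjee and Grebogi [2] classified these collisions by the types of the two Jacobians, using heuristic arguments. Collisions between two stable Jacobians fall into their Case 3, a unique attracting fixed point, or their Case 4, possible coexisting attractors. No condition was given for when coexistence occurs.

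The chaotic part of that classification has since been studied rigorously [4, 5], while the stable part has proved delicate. Several attractors can be born together [6, 7], and the fixed point can be unstable at the collision itself, a so-called dangerous bifurcation [8]. Its stability at $\mu=0$ is studied in [9, 10]. The closest work to ours is that of Hassouneh, Abed and Banerjee [11, 12], who developed sufficient conditions for a harmless crossing for use in feedback control. Global attraction has also been proved for particular Lozi maps [13]. In control theory, the multipliers of O'Shea, Zames and Falb [14, 15] give sufficient conditions for systems with monotone nonlinearities. Their limitations are tied to periodic orbits [16, 17].

In this paper we find the exact boundary of harmless crossing in two regimes. For example, suppose that both Jacobians are stable, $0\le\delta_L,\delta_R\le1/2$ and $\tau_R\le\tau_L$. Then the fixed point of $G_\mu$ attracts every orbit for every $\mu$ if and only if

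$$
(1-\delta_L)(1-\delta_R)+(\tau_L+\delta_L)(1+\tau_R)>0. \tag{2}
$$

Existence conditions for individual periodic orbits are routine. The new statement is that, when these orbits are absent, nothing else can exist. We combine multiplier inequalities with an invariant polygon, a device familiar from the chaotic case [4, 18].

Sec. 2 gives three examples. Sec. 3 reduces the problem to bounded solutions of a scalar equation. The classification is stated and proved in Sec. 4, and Sec. 5 draws its consequences.

## 2 Examples of crossings between stable Jacobians

Let $A_L$ have eigenvalues $0.1,\,0.3$ and let $A_R$ have eigenvalues $-0.8,\,-0.9$. This is a passage from a regular attractor to a flip attractor, for which [2] predicts a unique attractor. However, at $\mu=1.521648$ substitution shows that

$$x=1.5429,\quad -1.1004,\quad -0.0294$$

is an orbit of period three. The matrix $A_L^2A_R$ has trace $-0.521$ and determinant $0.000648$, so this orbit is attracting. By scaling, it exists for all $\mu>0$. For which real eigenvalues is the prediction correct?

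Next take $\delta_L=\delta_R=1/2$, $\tau_L=1.49$ and $\tau_R=-1.1$. The product $A_LA_R$ is unstable, so there is no common quadratic Lyapunov function. We show in Sec. 4.1 that no Zames–Falb multiplier applies either. Is the crossing nevertheless harmless?

Finally, take two spirals of opposite sense with $\delta_L=\delta_R=0.3$. This lies in Case 4 of [2]. Can coexistence occur with so much dissipation?

## 3 The normal form

Both matrices are assumed stable throughout: $|\delta_i|<1$ and $|\tau_i|<1+\delta_i$. Then $G_\mu$ has exactly one fixed point. Changing the signs of $X$ and $\mu$ interchanges $L$ and $R$. By scaling, only the sign of $\mu$ matters.

Write

$$\tau=\tau_L,\qquad \delta=\delta_L,\qquad b=-\tau_R,\qquad d=\delta_R .$$

With $u_n=\max(x_n,0)$ and $v_n=\max(-x_n,0)$, the orbits of $G_\mu$ satisfy

$$
x_{n+1}=\mu-bu_n-\tau v_n-du_{n-1}+\delta v_{n-1}. \tag{3}
$$

By a *solution* we mean a bounded sequence, indexed by $\mathbb Z$, that satisfies (3). A solution that stays in one closed half-line for all sufficiently negative $n$ is constant, because the linear equation there is stable. Hence in a nonconstant solution every run of positive terms, and every run of nonpositive terms, has a first term.

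We call the fixed point *globally attracting* if it is asymptotically stable and attracts every orbit.

**Lemma 1.** *Suppose that every solution is constant for every $\mu\ge0$. Then the fixed point of $G_\mu$ is globally attracting for $\mu\ge0$. Moreover, for any map (1) there is a neighborhood of the origin, independent of $\mu$, whose orbits all converge to one asymptotically stable fixed point for small $\mu\ge0$. The same holds for $\mu\le0$.*

*Proof.* There is a constant $M$ such that every bounded forward orbit satisfies $|X_n|\le M(|X_0|+\mu)$. Otherwise we could rescale a sequence of such orbits so that $\sup|X_n|=1$ and $|X_0|+\mu\to0$. The times at which $|X_n|\ge1/2$ would tend to infinity. Shifting to those times and taking a limit would give a nonzero solution for $\mu=0$.

So the set of points with bounded orbit is closed. Each such orbit converges to the fixed point, since its limit points lie on solutions. For $\mu>0$ the fixed point $\mu X^*$ is a sink off the border, so this set is also open. It is therefore the whole plane. Letting $\mu\to0$ extends the bound to all orbits at $\mu=0$.

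The same limiting argument shows that for each $\eta>0$ there is a $T$ with

$$|G_\mu^T(X)-\mu X^*|\le\eta(|X|+\mu)\qquad\text{for all }X\text{ and }\mu\ge0 .$$

Since $G_\mu$ is Lipschitz, $g^T$ satisfies this estimate with $2\eta$ when $|X|+\mu$ is small. For $\eta<1/4$, orbits of $g$ that start near the origin therefore stay near it, and

$$\limsup_{j\to\infty}|X_{jT}-\mu X^*|\le4\eta(1+|X^*|)\mu .$$

At $\mu=0$ the convergence is exponential, as in [10].

For $\mu>0$, use a norm in which $A_R$ is a contraction. For a small fixed $c$, the ball of radius $c\mu$ about $\mu X^*$ lies in $x>0$. For small $\mu$, the map $g$ contracts this ball into itself. If $\eta$ is small enough, all the above orbits enter it. ∎

The classification uses the following polynomials in the parameters. Put

$$a_{-1}=0,\qquad a_0=1,\qquad a_{j+1}=\tau a_j-\delta a_{j-1},$$

$$\sigma_j=a_0+\dots+a_{j-1},\qquad h_j=ba_{j-2}+da_{j-3},$$

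with $\sigma_{-1}=\sigma_0=0$. For $n\ge2$ define

$$
\Delta_n=\sigma_nh_n-\sigma_{n-1}h_{n+1},\qquad K_n=\sigma_{n-1}-\Delta_n. \tag{4}
$$

Since $\sigma_{j+1}=1+\tau\sigma_j-\delta\sigma_{j-1}$, we have

$$
\Delta_2=b-d,\qquad \Delta_{n+1}=h_{n+1}+\delta\Delta_n. \tag{5}
$$

In particular $K_2=1-b+d>0$, and

$$K:=K_3=(1-\delta)(1-d)-(\tau+\delta)(b-1)$$

is the left side of (2).

## 4 Classification of crossings between stable Jacobians

**Theorem.** *Let $A_L$ and $A_R$ be stable, and label the sides so that $\tau_R\le\tau_L$.*

**Case I.** *If all four eigenvalues are nonnegative, or all are nonpositive, the fixed point is globally attracting for every $\mu$.*

**Case II.** *Suppose that the eigenvalues of $A_L$ are nonnegative, those of $A_R$ are nonpositive, and $\tau_R<0<\tau_L$. The fixed point is globally attracting for $\mu\le0$. For $\mu>0$ it is globally attracting if and only if $K_n>0$ for all $n\ge3$. If $K_n\le0$, there is an orbit of period $n$.*

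**Case III.** *Suppose that $0\le\delta_L,\delta_R\le1/2$. The fixed point is globally attracting for $\mu\le0$. For $\mu>0$ it is globally attracting if and only if $K_3>0$. If $K_3\le0$, there is an orbit of period three.*

**Case IV.** *If one determinant is negative and the other is at most $1/2$, the fixed point is globally attracting for every $\mu$.*

Case I, and Case IV with two negative determinants, were already asserted in [2]. We include them for completeness and claim no novelty for them.

We prove global attraction by excluding nonconstant solutions, so Lemma 1 carries it over locally to (1). If some $K_n<0$ in Case II, or $K_3<0$ in Case III, the periodic orbit found below misses the border and has no multiplier equal to 1. It then persists in (1) for small $\mu>0$ by the implicit function theorem.

### 4.1 A frequency condition

Let $p_i(\zeta)=1-\tau_i\zeta+\delta_i\zeta^2$ and $\Gamma(\omega)=p_R(e^{i\omega})p_L(e^{-i\omega})$. For $0<\omega<\pi$, the argument of $p_i(e^{i\omega})$ is $\varphi_i=\omega-\theta_i$, where

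$$\cot\theta_i=\frac{(1+\delta_i)\cos\omega-\tau_i}{(1-\delta_i)\sin\omega},\qquad 0<\theta_i<\pi .$$

The angle $\theta_i$ increases with $\tau_i$ and equals $\pi-\omega$ at $\tau_i=2\cos\omega$. The argument of $\Gamma$ is $\psi=\varphi_R-\varphi_L=\theta_L-\theta_R$.

Put $s=2\cos\omega$ and $t=s+1\in[-1,3]$. Direct expansion gives

$$\frac{\operatorname{Re}[(1-e^{i\omega})\Gamma]}{1-\cos\omega}=P(t),\qquad \frac{\operatorname{Re}[(1-e^{-2i\omega})\Gamma]}{1-\cos\omega}=(t+1)Q(t),$$

where

$$
\begin{aligned}
P(t)&=dt^2+Bt+K=(t+1)(dt+K)-\gamma t,\\
Q(t)&=\delta t^2-Ct+K=(1-\delta)(1-d)-(\tau-\delta s)(s+b),
\end{aligned} \tag{6}
$$

and

$$B=b-\tau d-\delta-d,\qquad C=\tau+\delta(2-b),\qquad \gamma=\Gamma(\pi)>0 .$$

Let $\tilde P$ be $P$ with the sides interchanged. Then $P(-1)=\tilde P(-1)=\gamma$ and $P+\tilde P=2\operatorname{Re}\Gamma$.

**Lemma 2.** *A nonconstant solution determines a probability measure on $[-1,3]$, with averages $\langle\cdot\rangle$, that has the following properties.*

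*(a) The averages $\langle P\rangle$, $\langle\tilde P\rangle$ and $\langle(t+1)Q\rangle$ are nonpositive. If no two consecutive terms are negative, then also $\langle t|p_R|^2\rangle\le0$.*

*(b) The number $t_*=\langle t(t+1)\rangle/\langle t+1\rangle$ lies in $(-1,3)$, and $P(t_*)\le0$. If $\delta\ge0$, then $Q(t_*)\le0$.*

*(c) At the frequency corresponding to $t_*$, we have $|\psi|\ge\pi-\omega/2$. If $\psi>0$ and $\delta\ge0$, then also $\psi\ge\omega$ and $\tau_R<s<\tau_L$. The symmetric statement holds if $\psi<0$ and $d\ge0$.*

*Proof.* (a) Let $S$ be the delay, $(Sz)_n=z_{n-1}$. Equation (3) reads $p_R(S)u-p_L(S)v=\mu$. Put $z_n=\sum_{j\ge0}a_ju_{n-j}$. Then $z$ is bounded and nonconstant, and

$$u=p_L(S)z,\qquad v=p_R(S)z-\mu/p_L(1).$$

Since $u_nv_n=0$, every integer $j$ gives the multiplier inequality [14, 15]

$$u_n(v_n-v_{n-j})\le0 .$$

Write $(1-\zeta^j)p_R(\zeta)p_L(1/\zeta)=\sum c_k\zeta^k$, so that $\sum c_k=0$. Sum the inequality over $|n|\le N$ and use $2z_mz_n=z_m^2+z_n^2-(z_m-z_n)^2$. Up to boundary terms, the sum is

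$$-\tfrac12\sum_k c_k\sum_{|n|\le N}(z_n-z_{n-k})^2 .$$

Divide by $\Sigma_N=\sum_{|n|\le N}(z_n-z_{n-1})^2$. The boundary terms are bounded, so they disappear if $\Sigma_N\to\infty$. If instead $\Sigma_N$ is bounded, then $x_{n+1}-x_n\to0$, so $x_n$ tends to the constant solution at both ends. Then $z_n$ has equal limits at both ends, and the boundary terms tend to zero.

Take a weak limit of the normalized spectral measures of the truncated sequences $(z_n-z_{n-1})_{|n|\le N}$. Along the corresponding subsequence, the inner sum divided by $\Sigma_N$ tends to $\langle(1-\cos k\omega)/(1-\cos\omega)\rangle$. Therefore

$$
\left\langle\frac{\operatorname{Re}[(1-e^{ij\omega})\Gamma]}{1-\cos\omega}\right\rangle\le0. \tag{7}
$$

The choices $j=1,-1,-2$ give the first three inequalities.

If $v_nv_{n-1}=0$ for all $n$, then $v_n(v_{n-1}-v_{n-2})\le0$. The same calculation applies, since the constant in $v$ contributes only boundary terms. It gives the last inequality, because $\cos\omega-\cos2\omega=t(1-\cos\omega)$.

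(b) As $P(-1)>0$, the measure is not concentrated at $-1$. So $t_*$ is defined, and $t_*+1\ge\langle t+1\rangle>0$ by the Cauchy–Schwarz inequality.

Write $P=\gamma+(t+1)\ell(t)$ with $\ell$ affine. Then $\langle P\rangle=\gamma+\langle t+1\rangle\ell(t_*)\le0$. Hence $\ell(t_*)<0$ and $P(t_*)\le\langle P\rangle\le0$. Likewise $\tilde P(t_*)\le0$. Since $P(3)+\tilde P(3)=2\Gamma(0)>0$, we have $t_*<3$.

If $\delta\ge0$, then $Q$ is convex. Jensen's inequality with weight $t+1$ gives $Q(t_*)\le0$.

(c) The signs of $P$, $\tilde P$ and $Q$ are those of $\sin(\omega/2+\psi)$, $\sin(\omega/2-\psi)$ and $\sin(\omega-\psi)$. This gives the bounds on $\psi$. They imply $\theta_R<\pi-\omega<\theta_L$, which means $\tau_R<s<\tau_L$. Interchanging the sides changes $z$ only by a constant, so it leaves the measure unchanged. ∎

In the second example of Sec. 2, $\Gamma(\pi/2)=-1.389+1.295i$. A point mass at $\omega=\pi/2$ then satisfies (7) for every $j$, and $\operatorname{Re}\Gamma(\pi/2)<0$. This is the obstruction to multipliers described in [16, 17]. To get past it we must follow the orbits themselves.

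### 4.2 The side $\mu\le0$

In this subsection and the next we assume:

**(H)** The numbers $\tau,\delta,b,d$ are nonnegative, and either $A_L$ has real eigenvalues or $\delta,d\le1/2$.

**Lemma 3.** *Under (H), $\sigma_j>0$ for all $j\ge1$, and every solution with $\mu\le0$ is constant.*

*Proof.* Write $a^-=\max(-a,0)$. We first show that $\sigma_j>0$ and that

$$
\kappa:=\sup_{k\ge1}\,[(b+d)a_k^-+d\,a_{k-1}^-]<1. \tag{8}
$$

For real eigenvalues all $a_j\ge0$, and both claims are immediate. So suppose that the eigenvalues are complex and $\delta,d\le1/2$.

Let $\sigma_\infty=1/p_L(1)$ and $e_j=\sigma_j-\sigma_\infty$. The quantity $I_j=e_j^2-\tau e_je_{j-1}+\delta e_{j-1}^2$ equals $\delta^jI_0$, with $I_0=p_L(1)\sigma_\infty^2$. Suppose that $\sigma_j\le0<\sigma_{j-1}$ for some $j\ge2$. If $\tau\ge2\delta$, then

$$I_j-I_0=\sigma_j^2-\tau\sigma_j\sigma_{j-1}+\delta\sigma_{j-1}^2-\sigma_\infty[(2-\tau)\sigma_j+(2\delta-\tau)\sigma_{j-1}]\ge0,$$

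which is impossible. If $\tau<2\delta$, then $I_j\ge(1-\tau^2/(4\delta))e_j^2\ge\sigma_\infty^2/2$, whereas $\delta^jI_0\le3\sigma_\infty^2/8$. Thus $\sigma_j>0$.

For (8), note that

$$a_1\ge0,\qquad a_2\ge\tau^2-\tfrac12,\qquad a_3\ge\tau^3-\tau>-\tfrac25,\qquad a_4\ge-\tfrac54\delta^2 .$$

In general $a_j=\delta^{j/2}\sin((j+1)\vartheta)/\sin\vartheta$ with $0<\vartheta\le\pi/2$. This is negative only if $\vartheta>\pi/(j+1)$. So for $j\ge5$ we have $a_j\ge-(j+1)2^{-j/2}/3>-2/5$.

The term $k=1$ in (8) is zero, and the term $k=2$ is at most $(b+d)/2<1$. If $\tau^2<1/10$, the term $k=3$ is at most $2/3+1/4$. Every other term is at most $\frac25(b+2d)<1$. This proves (8).

Now take a nonconstant solution with $\mu\le0$, and let $U=\sup u_n>0$. By (3), a positive run has at most two terms. Suppose that one ends at time $n$. Up to and including the next positive term,

$$x_{n+k}=a_{k-1}x_{n+1}-da_{k-2}x_n+\mu\sigma_{k-1},\qquad k\ge2 .$$

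If the next run has a second term, the same formula bounds it from above, because $-b\le\tau$. Since $0\le-x_{n+1}\le(b+d)U+|\mu|$, the right side is at most

$$\kappa U-|\mu|\min(\sigma_{k-1},\sigma_k)\le\kappa U .$$

Every positive run is preceded by another, so $U\le\kappa U$. This is a contradiction. ∎

### 4.3 The side $\mu>0$

Set $\mu=1$. In addition to (H), assume that $b\ge d$, that $b>0$, and that

$$
K_3>0,\qquad K_j>0\ \text{ whenever } j\ge4 \text{ and } a_0,\dots,a_{j-4}\ge0. \tag{9}
$$

**Lemma 4.** *For a nonconstant solution, let $Y=\sup(u_n+u_{n+1})$. If $b\le1$, then $bY\le1$. If $b>1$, then $(b\tau+d)Y\le1+\tau$.*

*Proof.* Suppose that the bound fails. Since $K_3>0$ implies $b\tau+d<1+\tau$, we have $Y>\max(1,1/b)$ in either case.

Let $F$ be the left affine piece of $G_1$. We compare the solution with the points

$$J_2=(1-bY,\,-dY),\qquad J_{j+1}=F(J_j).$$

Here $J_2$ is the second image of the border point $(0,Y-1)$. The first coordinate of $J_j$ is $w_j=\sigma_{j-1}-Yh_j$. We have $w_2<0$, and $w_j$ has a positive limit. So there is a $k\ge2$ with

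$$w_2,\dots,w_k\le0<w_{k+1}.$$

If $b>1$, then $k\ge3$.

By Lemma 3, $h_2,\dots,h_k>0$. If $a_m$ is the first negative term of its sequence, then $a_{m+1}\le0$ and $h_{m+3}\le0$, so $k\le m+2$. Hence $a_0,\dots,a_{k-3}\ge0$, and (9) gives $K_k,K_{k+1}>0$. By (5), $\Delta_2,\dots,\Delta_k\ge0$.

*Step 1: the comparison orbit returns below the level $Y$.* For any sequence $f_j$, write $\hat f_j=(1-\lambda)f_j+\lambda f_{j+1}$. Choose $\lambda\in[0,1)$ so that $\hat w_k=0$, and put $W=\hat w_{k+1}$. The segment $J_kJ_{k+1}$ meets the border at $(0,W-1)$.

We have $Y\hat h_k=\hat\sigma_{k-1}>0$, and therefore

$$\hat h_k(Y-W)=\hat\sigma_{k-1}(1+\hat h_{k+1})-\hat\sigma_k\hat h_k .$$

As a polynomial in $\lambda$, the right side equals $K_k$ at $0$ and $K_{k+1}$ at $1$. Its coefficient of $\lambda^2$ is

$$a_{k-1}(h_{k+2}-h_{k+1})-a_k(h_{k+1}-h_k)=-\delta^{k-2}[\tau d+\delta(b-d)]\le0 .$$

To check this, note that the left side is multiplied by $\delta$ when $k$ increases by one, and evaluate it at $k=2$. The polynomial is concave, hence positive on $[0,1]$. Thus $W<Y$.

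The definitions also give

$$\Delta_k=h_kw_{k+1}+h_{k+1}|w_k|,\qquad Y\Delta_k=\sigma_{k-1}w_{k+1}+\sigma_k|w_k|>0 .$$

Put $W_1=1+\delta|w_k|+(1-b)w_{k+1}$ and $\Theta=\sigma_{k-1}-h_k+(b-1)\Delta_k$. Then

$$
\begin{aligned}
\Delta_k(Y-w_{k+1})&=K_kw_{k+1}+\sigma_k|w_k|,\\
\Delta_k(Y-W_1)&=\Theta w_{k+1}+K_{k+1}|w_k| .
\end{aligned}
$$

If $b>1$, then $\Theta=K_k+\delta\Delta_{k-1}+(b-1)\Delta_k>0$. If $b\le1$, then

$$\Theta\ge b\sigma_{k-1}-h_k=b\sigma_{k-2}-da_{k-3}\ge0,$$

and when $w_k=0$ this lower bound equals $h_k(bY-1)>0$. So both right sides are positive, and

$$Y':=\max(1,\;1/b,\;W,\;w_{k+1},\;W_1)<Y .$$

*Step 2: an invariant polygon.* Let $W^+=\max(1,W)$, $Z=(0,-dY)$ and $Z'=(0,W^+-1)$. Let $\Pi$ be the convex hull of

$$Z,\quad Z',\quad J_2,\dots,J_{k+1},\quad F(Z')=(W^+,0).$$

We claim that $\Pi$ meets the border exactly in the segment $ZZ'$. All these points have $y\ge-dY$, which gives the lower end.

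If $k=2$, the only one of them with $x<0$ is $J_2$. The segments from $J_2$ to $J_3$ and to $(W^+,0)$ cross the border no higher than $Z'$, as required.

If $k\ge3$, then $J_k$ and $J_{k+1}$ have $y\ge0$, so $W^+=W$. It suffices to show that $J_2,\dots,J_{k+2}$ lie on or below the line $J_kJ_{k+1}$, because $F(Z')$ lies on the segment $J_{k+1}J_{k+2}$. Let $D_j=J_{j+1}-J_j=A_L^{j-2}D_2$, and write $D_2=(p,q)$. Then

$$\det(D_2,D_3)=-(\delta p^2+\tau pq+q^2).$$

This is nonpositive if the eigenvalues of $A_L$ are complex. If they are real numbers $\alpha_1,\alpha_2\in[0,1)$, it equals $-(q+\alpha_1p)(q+\alpha_2p)$. It is again nonpositive, since

$$q+\alpha_ip=(1-\alpha_i)dY+\alpha_i+\alpha_i(1-\alpha_i)|w_2|\ge0 .$$

By the Cayley–Hamilton theorem,

$$\det(D_j,D_k)=a_{k-j-1}\delta^{j-2}\det(D_2,D_3)\le0\qquad(2\le j<k),$$

and also $\det(D_k,D_{k+1})\le0$. Summing gives $\det(D_k,J_j-J_k)\le0$ for $2\le j\le k+2$. Since $D_k$ points to the right, the claim follows.

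The left and right halves of $\Pi$ are therefore

$$\Pi_L=\operatorname{conv}\{Z,Z',J_2,\dots,J_k\},\qquad \Pi_R=\operatorname{conv}\{Z,Z',J_{k+1},(W^+,0)\}.$$

Both $w_2$ and $w_3$ are at most $1-dY$, and the segment $J_2J_3$ meets $y=0$. So $F(Z)=(1-dY,0)$ lies between that meeting point and $(W^+,0)$. Hence $F(\Pi_L)\subset\Pi$.

*Step 3: comparison.* Suppose that $x_n>0\ge x_{n+1}$. Since $u_{n-1}+x_n\le Y$, equation (3) gives

$$x_{n+1}\ge1-bx_n-d(Y-x_n).$$

Thus $X_{n+1}=(x_{n+1},-dx_n)$ lies on a horizontal segment joining a point of $F(Z)J_2$ to a point of $ZZ'$. It belongs to $\Pi_L$. By Step 2, the next point $X_m$ with $x_m>0$ belongs to $\Pi_R$.

The affine functions $x$ and $1+y+(1-b)x$ are at most $Y'$ at the four points spanning $\Pi_R$. Hence $x_m\le Y'$ and $x_m+x_{m+1}\le Y'$. For later terms $x_j$ of the same positive run, induction gives

$$x_j+x_{j+1}\le1+(1-b)x_j\le Y' .$$

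Every positive run is preceded by another, so $u_j+u_{j+1}\le Y'<Y$ for all $j$. This contradicts the definition of $Y$. ∎

**Lemma 5.** *Assume in addition that $b\le1$ or $b(1+d)\ge3d$. Then every solution with $\mu>0$ is constant.*

*Proof.* Take a nonconstant solution with $\mu=1$. If $x_n\ge0$, then $x_{n+1}\ge1-bY$. For $b\le1$, Lemma 4 then shows that no term is negative, which is impossible.

Let $b>1$. If $x_n\ge0>x_{n+1}$, then

$$x_{n+2}\ge1+\tau(1-bY)-dY\ge0 .$$

So no two consecutive terms are negative, and $\langle t|p_R|^2\rangle\le0$ by Lemma 2. Let $m_0>0$ be the value of $|p_R|^2$ at $t=0$. On $[-1,3]$,

$$t(|p_R|^2-m_0)=t^2\,[dt+b(1+d)-2d]\ge0 .$$

Therefore $\langle t\rangle\le0$. By (6),

$$0\ge\langle P\rangle=\langle t+1\rangle(dt_*+K)-\gamma\langle t\rangle ,$$

which forces $t_*<0$. But $C\ge0$, so $Q(t_*)\ge K>0$. This contradicts Lemma 2(b). ∎

### 4.4 Real eigenvalues

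An eigenvalue $\lambda\in[0,1)$ contributes to $\varphi_i$ an angle $\arg(1-\lambda e^{i\omega})$ in $(-(\pi-\omega)/2,\,0]$. An eigenvalue in $(-1,0]$ contributes an angle in $[0,\,\omega/2)$.

**Case I.** Here either $|\psi|<\pi-\omega$ or $|\psi|<\omega$. Both alternatives contradict Lemma 2(c), so every solution is constant.

**Case II.** Assumption (H) holds and all $a_j$ with $j\ge0$ are positive. Since $b\ge2\sqrt d$, we have $b\ge d$ and $b(1+d)\ge4d$. Lemmas 3 and 5 give the assertions of global attraction.

Conversely, let $K_n\le0$ and $\mu=1$. Start at $X_1=(\xi,\delta r)$, apply the right piece once, and then apply the left piece repeatedly. This gives

$$x_j=\sigma_{j-1}-\xi h_j+\delta ra_{j-2}\qquad(j\ge2).$$

The conditions $x_n=-r$ and $x_{n+1}=\xi$ for closing the orbit are linear in $(\xi,r)$. They have a unique solution:

$$r=\frac{-K_n}{1+\delta a_{n-2}+h_{n+1}+d\delta^{n-1}}\ge0,\qquad \xi=\frac{\sigma_n+\delta a_{n-1}r}{1+h_{n+1}}>0 .$$

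It remains to show that $x_2,\dots,x_{n-1}$ are negative.

Suppose that $x_2\ge0$. We have $x_j=\sigma_{j-2}+x_2a_{j-2}-d\xi a_{j-3}$, so $x_n\le0$ gives $\sigma_{n-2}\le d\xi a_{n-3}$. On the other hand,

$$a_{n-3}\xi\le a_{n-3}x_{n+1}-a_{n-2}x_n=\sum_{i=0}^{n-3}\delta^ia_{n-3-i}-\delta^{n-2}x_2\le\sigma_{n-2}.$$

The equality uses (5) with $(b,d)=(1,0)$, and $a_{n-2}^2-a_{n-1}a_{n-3}=\delta^{n-2}$. Together these give $\xi\le d\xi$, which is false. So $x_2<0$.

If $x_{j-1}<0\le x_j$ for some $3\le j<n$, then for all $i\ge j$,

$$x_{i+1}-\alpha_1x_i=1+\alpha_2(x_i-\alpha_1x_{i-1})>0 .$$

This would give $x_n>0$. We have therefore found an orbit of period $n$. ∎

Only finitely many inequalities need checking at a given parameter point. If $\alpha$ is the larger eigenvalue of $A_L$, then $a_j\le(j+1)\alpha^j$, and (5) gives $\Delta_n\le\frac32n^2\alpha^{n-3}$. So $K_n>0$ whenever $n^2\alpha^{n-3}<2/3$.

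No fixed finite list suffices for the whole of Case II. As both eigenvalues of $A_L$ tend to 1,

$$K_n\to\tfrac n2\,[(n-1)(1-b)-(n-3)d].$$

With $d=1/10$ and a suitable $b\in(0.9,1)$, any prescribed $n\ge4$ is the first index to fail.

### 4.5 Determinants up to one half

**Case III.** Suppose that a nonconstant solution exists for some $\mu$. We show that $\mu>0$ and $K\le0$. Since $\tau_R\le\tau_L$, Lemma 2 gives $\psi\ge\pi-\omega/2$ and $-b<s<\tau$ at the frequency corresponding to $t_*$.

*First, $\tau\ge0$.* Otherwise $s<0$. Since $(1-\delta)(1-d)\ge1/4$, the inequality $Q(t_*)\le0$ gives $|s|(b-|s|)>1/2$. Hence $b>\sqrt2$. Also $|s|<1$, because $|s|\ge1$ would give $|s|(b-|s|)\le b-1<1/2$. It follows that $t_*$, $B$ and $K$ are all positive, contrary to $P(t_*)\le0$.

*Second, $b>9/10$.* Put $\zeta=e^{i\omega}$. Since $\tau<1+\delta$ and $\delta\le1/2$,

$$\varphi_L>\arg(1-\zeta)+\arg(1-\zeta/2).$$

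So $\varphi_R-\arg(1-\zeta/2)$ lies in $(\pi/2,3\pi/2)$. If $b\le9/10$, this remains true when $b$ is raised to $9/10$. But with $c=\cos\omega$,

$$\operatorname{Re}[(1+0.9\zeta+d\zeta^2)(1-\bar\zeta/2)]=0.55+0.4c+d(2c^2-c/2-1).$$

This is positive at $d=0$, and equals $c^2+0.15c+0.05>0$ at $d=1/2$. It is therefore positive for $0\le d\le1/2$, a contradiction.

Thus (H) holds, and Lemma 3 gives $\mu>0$.

*Third, $K>0$ would imply (9).* Put $\rho_n=\sigma_n-\delta\sigma_{n-1}-h_{n+1}$. For $n\ge2$,

$$K_{n+1}=\delta K_n+\rho_n,\qquad \rho_{n+1}=\tau\rho_n-\delta\rho_{n-1}+1-\delta .$$

We have $\rho_1=1-b$ and $\rho_2=K-\delta K_2>-\delta(1-b+d)$. Since $\tau(1-b+d)<\frac32\cdot\frac35<b$,

$$\rho_3\ge1-2\delta+\delta[b-\tau(1-b+d)]>0 .$$

Also $\rho_2=1-\delta-d+\tau(1-b)<1.15-\delta$, so $\delta\rho_2<1/2\le1-\delta$. If $n\ge4$ and $a_0,\dots,a_{n-3}\ge0$, then $\sigma_{n-3}\ge\max(1,a_{n-4})$, and

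$$\rho_n=\rho_3a_{n-3}+(1-\delta)\sigma_{n-3}-\delta\rho_2a_{n-4}>0 .$$

Induction gives (9).

The other hypotheses of Lemma 5 hold because $b>9/10$ and $d\le1/2$. So $K>0$ would exclude the solution, and we conclude that $K\le0$.

Conversely, let $K\le0$. If $b\le1$, then $-b\le\tau$ gives $(\tau+\delta)(b-1)\le(1-\delta)^2/4<(1-\delta)(1-d)$, which is impossible. So $1<b<3/2$, and then $\tau+\delta>1/2$ and $\tau>0$. Put

$$\tilde K=(1-\delta)(1-d)-(b-d)(1+\tau)\le K,$$

$$\xi=|p_L(e^{2\pi i/3})|^2=1+\tau+\tau^2-\delta+\tau\delta+\delta^2>0 .$$

Substitution shows that the periodic sequence $\xi,\tilde K,K,\xi,\dots$ solves (3) with

$$\mu=1+b(\tau^2-\delta)+\tau(\delta+d)+\delta^2d=\det(I-A_L^2A_R)>0 .$$

Scaling gives an orbit of period three for every $\mu>0$. ∎

### 4.6 The case of negative determinant

**Case IV.** Suppose that a nonconstant solution exists. Interchange the sides if necessary so that $\psi\ge\pi-\omega/2$ in Lemma 2.

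If $d\le0$, then $\varphi_R<\omega/2$ and $\varphi_L>\omega-\pi$, which is a contradiction. So $0<d\le1/2$ and $\delta=-\varepsilon<0$. Now $\varphi_L>-(\pi-\omega)/2$, whence $\pi/2<\varphi_R<\omega$. With $c=\cos\omega<0$, this gives

$$1+bc+d(2c^2-1)<0 .$$

If $b\le1$, the left side is nonnegative at $d=0$ and at $d=1/2$, hence for all $d$ between them. If $c\ge-1/2$, it exceeds $(1+c)(1-d+2dc)\ge0$. Therefore $1<b<3/2$ and $t_*<0$.

It follows that

$$K=(1+\varepsilon)(1-d)-(\tau-\varepsilon)(b-1)>0 .$$

By (6), $P(t_*)\le0$ gives $2K<|t_*|<1$. The formula for $K$ then forces $\tau>2\varepsilon$. So $r=\tau+\varepsilon$ lies in $(3\varepsilon,1)$, and

$$K\ge\tfrac12(1-r+3\varepsilon)>\tfrac32\varepsilon(2-r).$$

Since $t^2\le2t+3$ on $[-1,3]$,

$$\frac{\langle(t+1)Q\rangle}{\langle t+1\rangle}\ge K-3\varepsilon+|t_*|(\tau+\varepsilon b)>K(1+2r)-3\varepsilon>0 .$$

The last step uses $(2-r)(1+2r)>2$. This contradicts Lemma 2(a), and completes the proof of the theorem. ∎

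## 5 Conclusions

We have determined exactly when a crossing between stable Jacobians is harmless, for determinants at most $1/2$ and for real eigenvalues with nonnegative determinants. Two sharp thresholds follow.

**Corollary.** *If $A_L$ and $A_R$ are stable, the fixed point of $G_\mu$ is globally attracting for every $\mu$ under either of the following conditions.*

*(a) Both determinants are at most $(\sqrt{13}-3)/2$.*

*(b) Both spectral radii are less than $(\sqrt5-1)/2$.*

*Neither constant can be increased.*

*Proof.* Both conditions put us in Case III or Case IV. Failure would require Case III with $K\le0$, and hence $b>1$ and $\tau>0$.

For (a), the bounds $\tau<1+\delta$ and $b<1+d$ give $K>1-\delta-2d-\delta d\ge0$. For sharpness, take $\delta=d$ slightly above the constant and let $\tau,b\to1+\delta$. Then $K\to1-3\delta-\delta^2<0$.

For (b), spectral radii at most $r$ give

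$$K\ge(1-r^2)^2-(2r+r^2)(2r-1)=(r^2+r-1)(r^2-3r-1),$$

which is positive for $r<(\sqrt5-1)/2$. Equality in the bound holds when $A_L$ has the double eigenvalue $r$ and $A_R$ the double eigenvalue $-r$. So $K=0$ is attained at the threshold. ∎

We can now answer the questions of Sec. 2. The first example has $K=-0.0294$, and Case II gives the exact range in which the prediction of [2] for a regular-to-flip crossing is valid. The second has $K=0.051$, so its fixed point is globally attracting although the standard tests fail. The third is harmless by part (a) of the corollary. More generally, when both Jacobians are stable, a dangerous bifurcation or coexistence on both sides of $\mu=0$ requires a determinant greater than $1/2$.

The classification does not cover a determinant above $1/2$ combined with complex eigenvalues or with a negative determinant on the other side. Nor does it describe all the dynamics present when the inequalities fail. Those problems remain open here.

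## References

1. H. E. Nusse and J. A. Yorke, Physica D **57**, 39 (1992).
2. S. Banerjee and C. Grebogi, Phys. Rev. E **59**, 4052 (1999).
3. D. J. W. Simpson, SIAM Rev. **58**, 177 (2016).
4. P. A. Glendinning and D. J. W. Simpson, *Constructing robust chaos: invariant manifolds and expanding cones*, arXiv:1906.11969.
5. I. Ghosh and D. J. W. Simpson, *Renormalisation of the two-dimensional border-collision normal form*, arXiv:2109.09242.
6. M. Dutta, H. E. Nusse, E. Ott, J. A. Yorke and G. Yuan, Phys. Rev. Lett. **83**, 4281 (1999).
7. D. J. W. Simpson, *Border-collision bifurcations from stable fixed points to any number of coexisting chaotic attractors*, arXiv:2207.10251.
8. M. A. Hassouneh, E. H. Abed and H. E. Nusse, Phys. Rev. Lett. **92**, 070201 (2004).
9. Y. Do, S. D. Kim and P. S. Kim, Chaos Solitons Fractals **38**, 391 (2008).
10. D. J. W. Simpson, *The stability of fixed points on switching manifolds of piecewise-smooth continuous maps*, arXiv:1612.02932.
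11. M. A. Hassouneh, E. H. Abed and S. Banerjee, *Feedback control of border collision bifurcations in two-dimensional discrete-time systems*, ISR Technical Report 2002-36, University of Maryland (2002).
12. M. A. Hassouneh, *Feedback control of border collision bifurcations in piecewise smooth systems*, Ph.D. thesis, University of Maryland (2003).
13. A. Linero Bas and D. Nieves Roldán, *On the relationship between Lozi maps and max-type difference equations*, arXiv:2209.03582.
14. R. P. O'Shea and M. I. Younis, IEEE Trans. Automat. Control **12**, 719 (1967).
15. G. Zames and P. L. Falb, SIAM J. Control **6**, 89 (1968).
16. J. Zhang, J. Carrasco and W. P. Heath, *Duality bounds for discrete-time Zames-Falb multipliers*, arXiv:2008.11975.
17. P. Seiler and J. Carrasco, *Construction of periodic counterexamples to the discrete-time Kalman conjecture*, arXiv:2009.02468.
18. M. Misiurewicz, Ann. N.Y. Acad. Sci. **357**, 348 (1980).
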